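\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\def\Om{\Omega}\def\om{\omega}\def\e{\varepsilon}\def\l{\lambda}
\def\p{\partial}\def\a{\alpha}\def\b{\beta}\def\d{\delta}\def\vp{\varphi}
\def\iu{\mathrm{i}}\def\di{\,\mathrm{d}}\def\la{\langle}\def\ra{\rangle}
\def\Op{\mathcal{H}}\def\cD{\mathcal{D}}\def\cU{\mathcal{U}}
\def\hf{\mathfrak{h}}\def\af{\mathfrak{a}}\def\Dom{\mathfrak{D}}
\def\rA{\mathrm{A}}\def\rE{\mathrm{E}}\def\R{\mathbb{R}}
\DeclareMathOperator{\RE}{Re}\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}
\allowdisplaybreaks

\title{Exact order and optimal rate of the geometric approximation of point interactions in two dimensions}
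\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a second-order elliptic operator in a planar domain with a Robin condition on the boundary of a hole of size $\e$. Borisov and Exner showed that, for a special Robin coefficient, such operators converge in the norm resolvent sense to an operator with a sufficiently attractive point interaction, at the rate $|\ln\e|^{-1}$. We remove the restriction on the coupling and find the exact order of the error, in three operator norms, for every Robin coefficient of the same size. An explicit coefficient gives the rate $\e|\ln\e|$. For data supported outside the hole the rate $\e^2\ln^2\e$ is attained, and no self-adjoint operator in the perforated domain can do better. We also treat Robin coefficients of arbitrary size, operators with measurable coefficients, and non-self-adjoint operators.
\end{abstract}

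\section{Introduction}

A point interaction replaces a scatterer that is small compared with the wavelength by a boundary condition at a single point. Such operators have been understood as self-adjoint extensions since the work of Berezin and Faddeev \cite{BF}, and their resolvents are explicit; see \cite{AGHH}. To use them as models, one needs to know which regular problems they approximate and how large the error is.

The classical approximations use scaled potentials \cite{AGHH,NS}. Borisov and Exner \cite{BE} proposed a geometric alternative in two dimensions. They remove a hole of size $\e$ and impose on its boundary a Robin condition with the coefficient $(\e\ln\e)^{-1}(\a_0+\a_1\ln^{-1}\e)$, where $\a_0$ is a particular function determined by the hole. They prove norm resolvent convergence at the rate $|\ln\e|^{-1}$, or $|\ln\e|^{-1/2}$ for the gradient, and these rates are sharp for their family. Their theorem requires an upper bound on the coupling constant. Borisov later reached arbitrary complex couplings, for non-self-adjoint operators, by adding a nonlocal term to the boundary condition \cite{Bo23}, and he treated three-dimensional domains in \cite{Bo24}. Other regimes of the Robin problem with a small hole are studied in \cite{BS,FRS,MDM}.

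The aim of this paper is to determine the error of the geometric approximation up to constant factors, and to minimize it. With each Robin coefficient we associate a number $\b_\e$, found from an exterior problem for the Laplacian. For all coefficients of the size used in \cite{BE} and all real couplings $\b$, the norm of the resolvent difference turns out to be of the exact order
\[
\min\{1,|\b_\e-\b|\}+\e|\ln\e|.
\]
Hence the bound on the coupling is not needed, and the logarithmic rate is caused only by the mismatch between $\b_\e$ and $\b$. The mismatch can be removed within the class of local Robin conditions, and even of constant ones. The term $\e|\ln\e|$ comes from data supported in the hole. For the remaining data we obtain the rate $\e^2\ln^2\e$ and prove that it is optimal among all self-adjoint operators. To our knowledge, neither power rates nor such two-sided bounds were known for this problem.

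Several of the ideas have earlier sources. Ward, Henshaw and Keller \cite{WHK} found by matched asymptotics that all logarithmic corrections to the eigenvalues are governed by one constant depending on the hole and on the boundary condition; $\b_\e$ is a version of it. Related low-energy expansions for a fixed scatterer are proved in \cite{CD}. Our lower bound $\e^2\ln^2\e$ is an operator counterpart of Wigner's bound on the effective range \cite{Wi,HL}. The representation of a Robin resolvent through the Neumann-to-Dirichlet map is standard, see, e.g., \cite{BL}.

The hole is only assumed to be Lipschitz, and the coefficients of the operator need to be regular only at the interaction center. Without any regularity we still obtain a power rate, though we do not determine the best exponent. For Robin coefficients of arbitrary size the condition $\b_\e\to\b$ is necessary and sufficient for convergence unless the exterior problem is very close to a resonance. An example shows that this exception cannot be dropped.

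\section{Statement of the problem and the results}

Let $\Om\subseteq\R^2$ be a domain containing the origin, where the interaction will be placed. We write $B_r$ for the disc of radius $r$ centered at the origin and fix such a disc $B$ with $\overline B\subset\Om$. Let $\om\ni0$ be a bounded Lipschitz domain with connected exterior $\om^{\rm e}:=\R^2\setminus\overline\om$. We put
\[
\om_\e:=\e\om,\qquad \Om_\e:=\Om\setminus\overline{\om_\e},\qquad L:=|\ln\e|.
\]
The parameter $\e$ is always sufficiently small. The signs $\lesssim$, $\asymp$ and $O(\cdot)$ refer to constants independent of $\e$, of the Robin coefficient, and of the functions being estimated.

In $B$ we consider the expression $\hat\Op=-\Div\rA\nabla+\iu(\vec A\cdot\nabla+\Div\vec A\,)+A_0$ with real, bounded, measurable coefficients, the matrix $\rA$ being symmetric and uniformly positive. For $S\subseteq B$ we put
\[
\hf_S(u,v):=\int_S\big(\rA\nabla u\cdot\nabla\bar v+\iu\bar v\,\vec A\cdot\nabla u-\iu u\,\vec A\cdot\nabla\bar v+A_0u\bar v\big)\di x .
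\]
The unperturbed operator $\Op_\Om$ in $L_2(\Om)$ is given by a densely defined, closed, symmetric, semibounded form $\hf_\Om$. Its domain $V$ satisfies $\mathring W_2^1(B)\subset V\subset W_2^1(\Om)$ and carries the form norm. We assume that $\hf_\Om(u,v)=\hf_B(u,v)$ if $u$ or $v$ belongs to $\mathring W_2^1(B)$ and, as in \cite{BE}, that
\begin{equation}\label{coer}
\hf_\Om[u]-\hf_B[u]+c_1\|u\|^2_{L_2(\Om\setminus B)}\geqslant c_2\|u\|^2_{W_2^1(\Om\setminus B)},\qquad u\in V,
\end{equation}
with $c_1,c_2>0$. The boundary condition on $\p\Om$ is encoded in $\hf_\Om$. Except in Theorem~\ref{th:meas}, we also assume that
\begin{equation}\label{lip}
|\rA(x)-\rA(0)|+|\vec A(x)-\vec A(0)|\leqslant C|x|,\qquad x\in B.
\end{equation}
Since the hole and the Robin coefficient are arbitrary, a linear change of variables allows us to suppose that $\rA(0)$ is the unit matrix $\rE$.\footnote{We compare our formulas with those of \cite{BE} in these variables. For a general $\rA(0)$, the profile $\nu\cdot\xi/|\xi|^2$ below becomes $\nu\cdot\xi/|\rA(0)^{-1/2}\xi|^2$, with integral $-2\pi\sqrt{\det\rA(0)}$. This differs from Lemma~3.1 in the arXiv version of \cite{BE}.}

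Let $V_\e$ consist of the restrictions to $\Om_\e$ of the functions in $V$. The form $\hf_\e^N:=\hf_\Om-\hf_{\om_\e}$ depends only on these restrictions. For a real function $\a\in L_\infty(\p\om)$, \emph{which may depend on $\e$ in an arbitrary way}, we denote by $\Op_\e$ the operator in $L_2(\Om_\e)$ associated with the form
\[
\hf_\e[u]:=\hf_\e^N[u]-\e^{-1}\int_{\p\om_\e}\a(x/\e)|u|^2\di s,\qquad u\in V_\e .
\]
It corresponds to the condition $\nu\cdot(\rA\nabla u-\iu\vec Au)=\e^{-1}\a(x/\e)u$ on $\p\om_\e$, where the unit normal $\nu$ points into the hole.

Next we define the limiting operators. For $\IM\l\ne0$, the Green function of $\Op_\Om-\l$ with the pole at the origin satisfies
\[
G_\l(x)=-\tfrac1{2\pi}\big(\ln|x|+a(\l)\big)+o(1),\qquad \IM a(\l)\neq0,
\]
see Lemma~\ref{lm:G}. Values and limits at the origin are understood as limits of means over $B_r$. For $\b\in\R\cup\{\infty\}$ we put $t_\b:=2\pi/(a(\l)-\b)$ and
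\[
\Dom(\Op_{0,\b}):=\{u=v+t_\b v(0)G_\l:\ v\in\Dom(\Op_\Om)\},\qquad (\Op_{0,\b}-\l)u:=(\Op_\Om-\l)v .
\]
This operator is self-adjoint and independent of $\l$, and $\Op_{0,\infty}=\Op_\Om$. For finite $\b$ the functions in its domain behave as $c(\ln|x|+\b)+o(1)$, so it is the operator of \cite{BE}. We measure the distance between couplings by $d(\b,\b'):=|\b-\b'|(1+\b^2)^{-1/2}(1+\b'^2)^{-1/2}$, extended by continuity to $\infty$.

The Robin coefficient enters our results through the exterior problem
\begin{equation}\label{ext}
\Delta U=0\ \text{ in }\om^{\rm e},\qquad \p_\nu U=\a U\ \text{ on }\p\om,\qquad U=p\ln|\e\xi|+q+o(1),\quad \xi\to\infty .
\end{equation}
We call $\a$ \emph{resonant} if there is a nonzero solution with $p=q=0$. Otherwise the solutions form a one-dimensional space (Lemma~\ref{lm:model}). We then normalize $U$ by $|p|^2+|q|^2=1$ and put
\[
\b_\e:=q/p\in\R\cup\{\infty\},\qquad \d_\e:=\big\|\nabla(U-p\ln|\xi|)\big\|_{L_2(\om^{\rm e})} .
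\]
Note that $\b_\e-L$ depends only on $\om$ and $\a$.

We regard $L_2(\Om_\e)$ as a subspace of $L_2(\Om)$, denote by $P$ the orthogonal projection onto it, and put
\[
\cD_\e=\cD_\e(\l):=(\Op_\e-\l)^{-1}P-P(\Op_{0,\b}-\l)^{-1}.
\]
Finally, let $\chi$ be a function vanishing near the origin such that $1-\chi\in C_0^\infty(B)$ and $\chi G_\l\ne0$. The last condition holds once the support of $1-\chi$ is small. Our main results are the following two theorems.

\begin{theorem}\label{th:main}
Let $\b\in\R$, $\IM\l\ne0$, and suppose that
\begin{equation}\label{size}
\|\a\|_{L_\infty(\p\om)}\leqslant\Lambda|\ln\e|^{-1}
\end{equation}
with a fixed $\Lambda$. Then $\a$ is not resonant for small $\e$, and
\begin{align}
\|\cD_\e\|_{L_2(\Om)\to L_2(\Om_\e)}&\asymp d(\b_\e,\b)+\e|\ln\e|,\label{cnv1}\\
\|\cD_\e\|_{L_2(\Om)\to W_2^1(\Om_\e)}&\asymp |\ln\e|^{\frac12}d(\b_\e,\b)+\d_\e+\e|\ln\e|^{\frac32},\label{cnv2}\\
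\|\chi\cD_\e\|_{L_2(\Om)\to V}&\asymp d(\b_\e,\b)+\e|\ln\e|.\label{cnv3}
\end{align}
The upper bounds also hold for $\b=\infty$.
\end{theorem}

\begin{theorem}\label{th:opt}
Let $\b\in\R$ and
\begin{equation}\label{alphas}
\a^{(s)}(\xi):=\frac{\nu\cdot\xi}{|\xi|^2(\ln|\e\xi|+s)} .
\end{equation}
For $\a=\a^{(\b)}$ the norms in \eqref{cnv1} and \eqref{cnv3} are of order $\e|\ln\e|$, and the norm in \eqref{cnv2} is of order $\e|\ln\e|^{3/2}$. There exist real numbers $s_\e=\b+O(\e|\ln\e|)$ such that for $\a=\a^{(s_\e)}$ these rates persist and, for every nonreal $\l$,
\begin{equation}\label{opt}
\|\cD_\e\|_{L_2(\Om_\e)\to L_2(\Om_\e)}\lesssim\e^2\ln^2\e .
\end{equation}
Conversely, every self-adjoint operator $\mathcal S$ in $L_2(\Om_\e)$ satisfies, with constants independent of $\mathcal S$,
\begin{align}
\|(\mathcal S-\l)^{-1}P-P(\Op_{0,\b}-\l)^{-1}\|_{L_2(\Om)\to L_2(\Om_\e)}&\gtrsim\e|\ln\e|,\label{low1}\\
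\|(\mathcal S-\l)^{-1}-P(\Op_{0,\b}-\l)^{-1}\|_{L_2(\Om_\e)\to L_2(\Om_\e)}&\gtrsim\e^2\ln^2\e .\label{low2}
\end{align}
\end{theorem}

The spectra converge at the better of these two rates.

\begin{theorem}\label{th:spec}
Suppose that $\eta_\e:=\|\cD_\e(\iu)\|_{L_2(\Om_\e)\to L_2(\Om_\e)}+\e^2\ln^2\e$ tends to zero, and let $I$ be a bounded interval. Then each point of $\sigma(\Op_\e)\cap I$ lies within $O(\eta_\e)$ of $\sigma(\Op_{0,\b})$, and each point of $\sigma(\Op_{0,\b})\cap I$ lies within $O(\eta_\e)$ of $\sigma(\Op_\e)$. Isolated eigenvalues of finite multiplicity are approximated with their multiplicities. For $\a=\a^{(s_\e)}$ we have $\eta_\e\asymp\e^2\ln^2\e$.
\end{theorem}

Theorem~\ref{th:main} applies, in particular, to coefficients of the form considered in \cite{BE}, now with arbitrary profiles.

\begin{corollary}\label{cor}
{\rm(i)} Let $\a=\a_0\ln^{-1}\e+\a_1\ln^{-2}\e$ with any fixed real $\a_0,\a_1\in L_\infty(\p\om)$. If $\int_{\p\om}\a_0\di s\ne-2\pi$, then $\Op_\e$ converges to $\Op_\Om$ in the norm resolvent sense. If the integral equals $-2\pi$, the limit is $\Op_{0,\b}$ with
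\[
\b=\frac1{2\pi}\int_{\p\om}(\a_0W+\a_1)\di s,
\]
where $W$ is harmonic in $\om^{\rm e}$, $\p_\nu W=\a_0$, and $W=\ln|\xi|+o(1)$ at infinity. In this case the norms in \eqref{cnv1} and \eqref{cnv3} are $O(L^{-1})$. The norm in \eqref{cnv2} tends to zero if and only if $\a_0=\nu\cdot\xi/|\xi|^2$, and then it is $O(L^{-1/2})$.

{\rm(ii)} For every $\b\in\R$ there is a constant $\a=2\pi(|\p\om|L)^{-1}+O(L^{-2})$ for which $\b_\e=\b$. The norms in \eqref{cnv1} and \eqref{cnv3} are then of order $\e|\ln\e|$.
\end{corollary}

For $\a_0=\nu\cdot\xi/|\xi|^2$ we have $W=\ln|\xi|$, and part (i) gives the estimates of \cite[Theorem~2.1]{BE} without any restriction on $\b$.

To drop assumption \eqref{size}, we need to measure how close $\a$ is to a resonance. Let $X:=W_2^{1/2}(\p\om)$, let $X'$ be its antidual, and let $\la g,\vp\ra$ be the pairing that extends the scalar product of $L_2(\p\om)$. For $g\in X'$ we denote by $\cU g$ the harmonic function in $\om^{\rm e}$ with
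\[
\p_\nu\,\cU g=g,\qquad \cU g=-\tfrac1{2\pi}\la g,1\ra(\ln|\xi|+\iu)+o(1),\quad\xi\to\infty,
\]
and by $M_0g\in X$ its trace. For nonresonant $\a$ we put
\[
T_0:=(1-\a M_0)^{-1}\a,\qquad \tau:=\|T_0\|_{X\to X'},\qquad N:=1+L^2\tau\min\{1,\tau\}.
\]
The number $\tau$ depends only on $\om$ and $\a$.

\begin{theorem}\label{th:gen}
For every real nonresonant $\a\in L_\infty(\p\om)$ and $\IM\l\neq0$,
\begin{equation}\label{gen}
\|(\Op_\e-\l)^{-1}P-P(\Op_{0,\b_\e}-\l)^{-1}\|_{L_2(\Om)\to L_2(\Om_\e)}\lesssim\e|\ln\e|\,N .
\end{equation}
Consequently, if $\tau=o(\e^{-1}|\ln\e|^{-3})$, then $\Op_\e$ converges in the norm resolvent sense to $\Op_{0,\b}$, $\b\in\R\cup\{\infty\}$, if and only if $d(\b_\e,\b)\to0$. If the functions $\a$ are uniformly bounded and the operators $\Op_\e$ are uniformly bounded from below, then for small $\e$ there is no resonance and $\tau=O(1)$. The criterion can fail if $\tau\asymp\e^{-1}$.
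\end{theorem}

The last two results relax the assumptions on the operator. The first of them covers, for instance, an interaction placed on the interface between two materials.

\begin{theorem}\label{th:meas}
Let the coefficients of $\hat\Op$ be only bounded and measurable. Then the functions in $\Dom(\Op_\Om)$ are continuous at the origin, and the restriction of $\Op_\Om$ to those vanishing there has deficiency indices $(1,1)$. There is $\mu>0$ such that, for each self-adjoint extension $\Op\ne\Op_\Om$ of this restriction, one can find constants $\a\asymp|\ln\e|^{-1}$ with
\[
\|(\Op_\e-\l)^{-1}P-P(\Op-\l)^{-1}\|_{L_2(\Om)\to L_2(\Om_\e)}\lesssim\e^\mu,\qquad\IM\l\ne0 .
\]
\end{theorem}

\begin{theorem}\label{th:nsa}
Let $\vec A$ and $A_0$ be complex-valued, let \eqref{lip} hold, and let $\hf_\Om$ be closed and sectorial, with \eqref{coer} valid for the real parts. Let $\b\in\mathbb C$, let $\RE\l$ be sufficiently negative, and let $a(\l)\ne\b$. If a complex-valued $\a$ satisfies \eqref{size} and $|\b_\e-\b|\leqslant\frac12|a(\l)-\b|$, then $\l\notin\sigma(\Op_\e)$ for small $\e$, and \eqref{cnv1}--\eqref{cnv3} hold with $|\b_\e-\b|$ in place of $d(\b_\e,\b)$. In particular, the local condition with $\a=\a^{(\b)}$ gives the rate $\e|\ln\e|$.
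\end{theorem}

\section{Auxiliary results}\label{s:aux}

We fix a nonreal $\l$ and write $R:=(\Op_\Om-\l)^{-1}$, $G:=G_\l$, $a:=a(\l)$. An asterisk marks the same objects for $\bar\l$, and $\dagger$ denotes the adjoint. Norms and scalar products of functions without a subscript are those of $L_2(\Om)$.

Take $\Phi\in C_0^\infty(B)$ equal to $\vec A(0)\cdot x$ near the origin. The substitution $u\mapsto e^{\iu\Phi}u$ replaces $\vec A$ by $\vec A-\rA\nabla\Phi$ and adds a bounded function to $A_0$. It preserves $V$, the Robin term, $a$ and $\b$, and it changes the norms in our theorems by bounded factors. We may therefore assume that
\begin{equation}\label{gauge}
|\rA(x)-\rE|+|\vec A(x)|\lesssim|x| .
\end{equation}

Traces on $\p\om_\e$ are identified with elements of $X$ by the scaling $x=\e\xi$. The Robin term then equals $\la\a u,u\ra$, and $\a:X\to X'$ is compact. Fix $\rho$ with $\overline\om\subset B_\rho$. As in \cite[Section~3]{BE},
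\begin{equation}\label{trace}
\inf_{c\in\mathbb C}\|u-c\|_X\lesssim\|\nabla u\|_{L_2(B_{\rho\e}\setminus\om_\e)},\qquad \|u\|_X\lesssim L^{\frac12}\|u\|_{W_2^1(\Om_\e)} .
\end{equation}
The first bound is the rescaled Poincar\'e inequality, and $c$ may be taken as the mean over $\p B_{\rho\e}$. The second follows since the means over two circles of radii $r<r'$ differ by at most $(\ln(r'/r))^{1/2}$ times the $L_2$-norm of $\nabla u$ between them.

We extend each $\vp\in V_\e$ harmonically into $\om_\e$. The extension lies in $V$, and $\|\nabla\vp\|_{L_2(\om_\e)}+\e^{-1}\|\vp\|_{L_2(\om_\e)}\lesssim\|\vp\|_X$. Increasing $c_1$ if necessary, we see from this and \eqref{coer} that $V_\e$ is a Hilbert space with $\|u\|_{V_\e}^2:=\hf^N_\e[u]+c_1\|u\|^2_{L_2(\Om_\e)}\gtrsim\|u\|^2_{W_2^1(\Om_\e)}$. Taking the imaginary and real parts, we get
\begin{equation}\label{LM}
|\af[u]|\gtrsim\|u\|_{V_\e}^2,\qquad\text{where}\quad\af(u,v):=\hf_\e^N(u,v)-\l(u,v)_{L_2(\Om_\e)} .
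\end{equation}

The first lemma is proved by Campanato's method of harmonic replacement.

\begin{lemma}\label{lm:reg}
Let $w\in W_2^1(B)$ be a weak solution of $(\hat\Op-\l)w=f-\Div F$, and let $D:=\|w\|_{W_2^1(B)}+\|F\|_{L_\infty(B)}+\|f\|_{L_2(B)}$ be finite. Then $w(0)$ exists, $|w(0)|\lesssim D$, and for small $r$
\[
\|\nabla w\|_{L_2(B_r)}+r^{-1}\|w-w(0)\|_{L_2(B_r)}\lesssim r|\ln r|D .
\]
\end{lemma}

\begin{proof}
We have $-\Delta w=\tilde f-\Div\tilde F$ with $\tilde F=F-(\rA-\rE)\nabla w+\iu\vec Aw$ and $\tilde f=f-\iu\vec A\cdot\nabla w-(A_0-\l)w$. By \eqref{gauge}, $\|\tilde F\|_{L_2(B_r)}\lesssim rD$ and $\|\tilde f\|_{L_2(B)}\lesssim D$. Let $h$ be harmonic in $B_r$ and equal to $w$ on $\p B_r$. Testing the equation with $w-h$ gives $\|\nabla(w-h)\|_{L_2(B_r)}\lesssim rD$. Put $m(r):=r^{-1}\|\nabla w\|_{L_2(B_r)}$. The subharmonicity of $|\nabla h|^2$ and the Dirichlet principle yield
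\[
(r/2)^{-1}\|\nabla h\|_{L_2(B_{r/2})}\leqslant r^{-1}\|\nabla h\|_{L_2(B_r)}\leqslant m(r).
\]
Hence $m(r/2)\leqslant m(r)+CD$, and so $m(r)\lesssim|\ln r|D$. By the Poincar\'e inequality, the means of $w$ over $B_r$ and $B_{r/2}$ differ by $O(r|\ln r|D)$. Summation over dyadic radii gives the remaining claims.
\end{proof}

Let $G_0:=-\frac1{2\pi}\ln|x|$ and $g_0:=-\frac1{2\pi}\p_\nu\ln|\xi|\in X'$, so that $\la g_0,1\ra=1$. We fix a radial $\chi_0\in C_0^\infty(B)$ equal to one near the origin.

\begin{lemma}\label{lm:G}
There is a function $G=\chi_0G_0+w$, $w\in V$, such that $\hf_\Om(G,\vp)-\l(G,\vp)=\overline{\vp(0)}$ for all $\vp\in V$ smooth near the origin. The number $a:=-2\pi w(0)$ is well defined. For $f\in L_2(\Om)$ the formulas
\[
\la g_\e,\vp\ra:=\af(G,\vp),\qquad \la g_f,\vp\ra:=\af(Rf,\vp)-(Pf,\vp),\qquad\vp\in V_\e,
\]
define elements of $X'$, and
\begin{gather}
\|g_\e-g_0\|_{X'}+\big\|G-G_0+\tfrac a{2\pi}\big\|_X\lesssim\e L,\qquad|\la g_\e,1\ra-1|\lesssim\e^2L,\qquad\|G\|_{L_2(\om_\e)}\asymp\e L,\label{G1}\\
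\|g_f\|_{X'}\lesssim\e L\|f\|,\qquad|\la g_f,1\ra|\lesssim\e\|f\|_{L_2(\om_\e)}+\e^2\|f\|,\label{G2}\\
(Rf)(0)=(f,G^*),\qquad a^*=\bar a,\qquad\IM a=-2\pi\|G\|^2\IM\l .\label{G3}
\end{gather}
\end{lemma}

Here the form on $\chi_0G_0$ is understood as the convergent integral $\hf_B$.

\begin{proof}
The required identity reads $\hf_\Om(w,\vp)-\l(w,\vp)=(F,\nabla\vp)+(f_0,\vp)$, where
\begin{align*}
F&=-(\rA-\rE)\nabla(\chi_0G_0)+\iu\vec A\chi_0G_0,\\
f_0&=2\nabla\chi_0\cdot\nabla G_0+G_0\Delta\chi_0-\iu\vec A\cdot\nabla(\chi_0G_0)-(A_0-\l)\chi_0G_0 .
\end{align*}
By \eqref{gauge}, $F\in L_\infty$ and $f_0\in L_2$. So $w$ exists and Lemma~\ref{lm:reg} applies to it. This gives the two estimates for $G$ in \eqref{G1}.

Extend $\vp\in V_\e$ harmonically into $\om_\e$. Then
\[
\af(G,\vp)=\overline{\vp(0)}-\hf_{\om_\e}(G,\vp)+\l(G,\vp)_{L_2(\om_\e)},\qquad \la g_0,\vp\ra=\overline{\vp(0)}-\int_{\om_\e}\nabla G_0\cdot\nabla\bar\vp\di x,
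\]
the second identity being Green's formula. Thus $\af(G,\vp)$ depends only on the trace of $\vp$, and
\[
\la g_0-g_\e,\vp\ra=\int_{\om_\e}\Big[\big(\rA\nabla G-\nabla G_0-\iu\vec AG\big)\cdot\nabla\bar\vp+\big(\iu\vec A\cdot\nabla G+(A_0-\l)G\big)\bar\vp\Big]\di x .
\]
Both expressions in round brackets have $L_2(\om_\e)$-norm $O(\e L)$. This completes the proof of \eqref{G1}. In the same way, for $v=Rf$,
\begin{equation}\label{gf}
\la g_f,\vp\ra=(f+\l v,\vp)_{L_2(\om_\e)}-\hf_{\om_\e}(v,\vp),
\end{equation}
and \eqref{G2} follows from Lemma~\ref{lm:reg} applied to $v$.

Computing $\af(v,G^*)$, $\af(G,G^*)$ and $\af[G]$ in two ways, we find
\[
(Pf,G^*)+\la g_f,G^*\ra=\overline{\la g_\e^*,v\ra},\qquad \la g_\e,G^*\ra=\overline{\la g_\e^*,G\ra},\qquad \IM\la g_\e,G\ra=-\|PG\|^2\IM\l .
\]
We have $\|G^*\|_X\lesssim L$ and $\|v-v(0)\|_X\lesssim\e L\|f\|$, and $\la g_0,G_0\ra$ is real. Letting $\e\to0$ and using \eqref{G1} and \eqref{G2}, we obtain \eqref{G3}.
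\end{proof}

By \eqref{LM}, for $f\in L_2(\Om)$ and $g\in X'$ there are unique $R_Nf,Kg\in V_\e$ such that
\[
\af(R_Nf,\vp)=(Pf,\vp),\qquad\af(Kg,\vp)=\la g,\vp\ra,\qquad\vp\in V_\e .
\]
We denote the trace of $Kg$ by $Mg$. The definitions give
\begin{equation}\label{ids}
PG=Kg_\e,\qquad R_Nf=PRf-Kg_f,\qquad(Kg,f)=\la g,R_N^*f\ra,\qquad M^\dagger=M^* .
\end{equation}

\begin{lemma}\label{lm:N}
We have
\begin{equation}\label{K1}
\|Kg\|_{W_2^1(\Om_\e)}\asymp\|Kg\|_{V_\e}\asymp\|g\|_{X'}+L^{\frac12}|\la g,1\ra| .
\end{equation}
The trace of $R_Nf$ equals $(Pf,G^*)+h_f$, where
\begin{equation}\label{hf}
\|h_f\|_X\lesssim\e L\|f\|,\qquad|\la g_\e^*,h_f\ra|\lesssim\e^2L\|f\| .
\end{equation}
Moreover,
\begin{gather}
\|Kg-\la g,1\ra PG\|\lesssim\e L\|g\|_{X'},\label{K2}\\
\|R_Nf-PRf\|_{V_\e}\lesssim\e L\|f\|,\qquad\|R_Nf-PRf\|\lesssim\e\|f\|_{L_2(\om_\e)}+\e^2L^2\|f\| .\label{RN}
\end{gather}
\end{lemma}

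\begin{proof}
The upper bound in \eqref{K1} follows from \eqref{LM} and \eqref{trace} if we write $\la g,\vp\ra=\la g,\vp-c\ra+\bar c\la g,1\ra$. For the lower bound we use $|\la g,\vp\ra|\lesssim\|Kg\|_{W_2^1(\Om_\e)}\|\vp\|_{W_2^1(\Om_\e)}$ for $\vp$ supported in $B$. Each element of $X$ has an extension supported in $B_{\rho\e}$ whose norm is controlled by the $X$-norm, and this bounds $\|g\|_{X'}$. The function $\chi_0G_0$ has norm $O(L^{1/2})$ and trace $\frac L{2\pi}+O(1)$, and this bounds $L^{1/2}|\la g,1\ra|$.

The first estimate in \eqref{RN} follows from \eqref{ids}, \eqref{K1} and \eqref{G2}. Together with Lemma~\ref{lm:reg} and \eqref{trace}, it shows that the trace of $R_Nf$ differs from a constant by $O(\e L\|f\|)$ in $X$. On the other hand,
\[
\overline{\la g_\e^*,R_Nf\ra}=\af(R_Nf,G^*)=(Pf,G^*).
\]
Since $\|g_\e^*\|_{X'}\lesssim1$ and $\la g_\e^*,1\ra=1+O(\e^2L)$, this identity determines the constant up to $O(\e L\|f\|)$ and gives both estimates \eqref{hf}. By \eqref{ids}, $(Kg,f)=\la g,1\ra(PG,f)+\la g,h_f^*\ra$, which proves \eqref{K2}. Applying \eqref{K2} to $g_f$, we get the second estimate in \eqref{RN}.
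\end{proof}

We now approximate $M$ by an operator of the exterior problem. Put
\[
Jg:=\la g,1\ra1,\qquad\kappa:=\frac{L+\iu-a}{2\pi},\qquad M_1:=M_0+\kappa J .
\]

\begin{lemma}\label{lm:M}
We have $\|M-M_1\|_{X'\to X}\lesssim\e L$.
\end{lemma}

\begin{proof}
By \eqref{G1}, each $g\in X'$ is a multiple of $g_\e$ plus a functional annihilating constants, with both parts bounded by $C\|g\|_{X'}$. We treat the parts separately.

The trace of $G$ is $Mg_\e$, while $M_1g_0=-\frac1{2\pi}(\ln|\e\xi|+a)$. By \eqref{G1}, these differ by $O(\e L)$. Also by \eqref{G1}, $\|M_1(g_\e-g_0)\|_X\lesssim\e L+L\cdot\e^2L$. This proves the estimate on $g_\e$.

Let $\la g,1\ra=0$ and $\|g\|_{X'}=1$. Then $\cU g$ has a bounded Dirichlet integral, and $\cU g=O(|\xi|^{-1})$, $\nabla\cU g=O(|\xi|^{-2})$ outside $B_\rho$. The function $u(x):=\chi_0(x)(\cU g)(x/\e)$ has the trace $M_0g=M_1g$ and satisfies
\[
\|u\|_{L_2(\Om_\e)}+\big\||x|\nabla u\big\|_{L_2(\Om_\e)}\lesssim\e L^{\frac12},\qquad\|\Delta u\|_{L_2(\Om_\e)}\lesssim\e .
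\]
By Green's formula and \eqref{gauge}, $|\af(u,\vp)-\la g,\vp\ra|\lesssim\e L^{1/2}\|\vp\|_{V_\e}$. Hence $\|u-Kg\|_{V_\e}\lesssim\e L^{1/2}$, and \eqref{trace} completes the proof.
\end{proof}

\begin{lemma}\label{lm:model}
A real $\a$ is nonresonant if and only if $1-\a M_0$ is invertible. In this case the solutions of \eqref{ext} are the multiples of $1+\cU T_01$, and
\begin{equation}\label{betae}
\b_\e=L+\iu-2\pi/\Gamma\in\R\cup\{\infty\},\qquad\Gamma:=\la T_01,1\ra .
\end{equation}
The operator $T_1:=(1-\a M_1)^{-1}\a$ exists, and
\begin{equation}\label{T1}
\la T_11,1\ra=t_{\b_\e},\qquad\|T_11-t_{\b_\e}g_0\|_{X'}\asymp\d_\e,\qquad\|T_1\|+\|T_11\|_{X'}^2+\|T_1^\dagger1\|^2_{X'}\lesssim N .
\end{equation}
Under \eqref{size}, $\a$ is nonresonant for small $\e$ and $N\lesssim1$.
\end{lemma}

\begin{proof}
The operator $1-\a M_0$ is Fredholm of index zero. If $g$ lies in its kernel, then $U=\cU g$ solves \eqref{ext}. By Green's formula, $\int_{\p B_r}\bar U\p_rU\di s$ is real for large $r$. Letting $r\to\infty$, we get $\la g,1\ra=0$, so $U$ decays. Conversely, a decaying solution $U$ equals $\cU(\p_\nu U)$, and $\p_\nu U$ lies in the kernel.

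Suppose that the operator is invertible. Each solution of \eqref{ext} has the form $c+\cU g$, and the boundary condition means that $g=cT_01$. Thus the space of solutions is one-dimensional. It is invariant under complex conjugation, and \eqref{betae} follows from the asymptotics of $1+\cU T_01$.

By Green's formula, $M_0+\frac\iu{2\pi}J$ is real and symmetric. Therefore $T_0$ and $T_1$ are symmetric with respect to the bilinear pairing, and $\|T_j^\dagger1\|_{X'}=\|T_j1\|_{X'}$. Moreover,
\[
T_0-T_0^\dagger=T_0(M_0-M_0^\dagger)T_0^\dagger=-\tfrac\iu\pi T_0JT_0^\dagger,
\]
whence $\|T_01\|_{X'}^2\leqslant2\pi\tau$. Since also $\|T_01\|_{X'}\lesssim\tau$, we have $\|T_01\|^2_{X'}\lesssim\tau\min\{1,\tau\}$.

Next, $1-\a M_1=(1-\a M_0)(1-\kappa T_0J)$ and $JT_0J=\Gamma J$. By \eqref{betae}, $1-\kappa\Gamma\neq0$ and $\gamma:=(1-\kappa\Gamma)^{-1}=1+\kappa t_{\b_\e}$. Hence
\begin{equation}\label{SM}
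T_1=T_0+\kappa\gamma\,T_0JT_0,\qquad T_11=\gamma T_01,\qquad\la T_11,1\ra=\gamma\Gamma=t_{\b_\e}.
\end{equation}
As $|t_{\b_\e}|\leqslant2\pi/|\IM a|$, we have $|\kappa|+|\gamma|\lesssim L$, and the last estimate in \eqref{T1} follows.

The solution $\gamma(1+\cU T_01)$ behaves as $1-\frac1{2\pi}t_{\b_\e}(\ln|\e\xi|+a)$ at infinity. So it equals $U/(q-pa)$, where $U$ is the normalized solution and $|q-pa|\asymp1$. Therefore
\[
T_11-t_{\b_\e}g_0=(q-pa)^{-1}\p_\nu(U-p\ln|\xi|).
\]
For bounded harmonic functions in $\om^{\rm e}$, the $X'$-norm of the normal derivative is equivalent to the $L_2$-norm of the gradient. This proves the second relation in \eqref{T1}. Finally, under \eqref{size} the Neumann series gives $\tau\lesssim L^{-1}$.
\end{proof}

\section{Convergence}

We write $R_\e:=(\Op_\e-\l)^{-1}P$, $R_\b:=(\Op_{0,\b}-\l)^{-1}$ and $Q:=1-P$.

\subsection{Self-adjointness}

For fixed $\e$, the Robin term is a compact perturbation of the closed form $\hf_\e^N$. So $\hf_\e$ is closed and semibounded, and $\Op_\e$ is self-adjoint.

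The first identity in \eqref{G3} and the resolvent identity give $G_\l-G_{\l'}=(\l-\l')RG_{\l'}$. Hence the space $\Dom(\Op_\Om)\dotplus\mathbb CG_\l$ and the operator $v+cG_\l\mapsto\Op_\Om v+\l cG_\l$ on it do not depend on $\l$. The operator $\Op_{0,\b}$ is its restriction to the functions behaving as a multiple of $\ln|x|+\b$ at the origin, or to those with $c=0$ if $\b=\infty$. So it does not depend on $\l$ either. By its definition and \eqref{G3},
\begin{equation}\label{Krein}
R_\b=R+t_\b(\,\cdot\,,G^*)G,\qquad R_\b(\l)^\dagger=R_\b(\bar\l).
\end{equation}
Thus $\Op_{0,\b}$ is self-adjoint.

\subsection{Resolvent convergence}\label{ss:res}

If $g=\a Mg$, then $Kg$ belongs to the kernel of $\Op_\e-\l$, so $g=0$. By the Fredholm alternative, $T:=(1-\a M)^{-1}\a$ exists. The function $u=R_Nf+Kz$ equals $R_\e f$ precisely when $z$ is $\a$ times the trace of $u$. Therefore
\begin{equation}\label{Re}
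R_\e f=R_Nf+Kz,\qquad z=(Pf,G^*)T1+Th_f .
\end{equation}
Put $\theta:=\la T1,1\ra$.

We first prove \eqref{gen}. Both resolvents in it have norm at most $|\IM\l|^{-1}$, so we may assume that $\e LN$ is smaller than a fixed constant. Then Lemmas~\ref{lm:M} and~\ref{lm:model} give
\[
T=\big(1-T_1(M-M_1)\big)^{-1}T_1,\qquad\|T\|+\|T1\|^2_{X'}\lesssim N,\qquad T-T_1=T_1(M-M_1)T .
\]
In particular,
\begin{equation}\label{theta}
|\theta-t_{\b_\e}|\leqslant\|T_1^\dagger1\|_{X'}\|M-M_1\|\,\|T1\|_{X'}\lesssim\e LN .
\end{equation}
By \eqref{G1} and \eqref{hf}, $\|z\|_{X'}\lesssim N\|f\|$ and $\la z,1\ra=t_{\b_\e}(f,G^*)+O(\e LN\|f\|)$. Inserting this into \eqref{Re} and using \eqref{K2}, \eqref{RN} and \eqref{Krein}, we obtain \eqref{gen}.

We turn to Theorem~\ref{th:main}, where $N\lesssim1$. Since $a$ is not real, $|t_{\b_\e}-t_\b|\asymp d(\b_\e,\b)$. By \eqref{gen} and \eqref{Krein},
\begin{equation}\label{lead}
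\cD_\e=(t_{\b_\e}-t_\b)(\,\cdot\,,G^*)PG+O(\e L)
\end{equation}
as an operator from $L_2(\Om)$ into $L_2(\Om_\e)$. Furthermore, \eqref{ids} and \eqref{Re} give $\cD_\e f=R_Nf-PRf+Ky$, where
\[
y=z-t_\b(f,G^*)g_\e=(f,G^*)\big[(T_11-t_{\b_\e}g_0)+(t_{\b_\e}-t_\b)g_0\big]+O(\e L\|f\|)\quad\text{in }X'.
\]
The first term in the square brackets annihilates constants and has norm of order $\d_\e$. By \eqref{K1} and \eqref{RN}, $\cD_\e:L_2(\Om)\to W_2^1(\Om_\e)$ is therefore the sum of a rank-one operator with norm of order $\d_\e+L^{1/2}d(\b_\e,\b)$ and a remainder $O(\e L^{3/2})$. Finally, $u=\cD_\e f$ satisfies $\af(u,\chi^2u)=0$. The real part of this identity gives the Caccioppoli inequality $\|\chi u\|_V\lesssim\|u\|$. All the upper bounds are proved, including the case $\b=\infty$.

Let $\b\in\R$, so that $t_\b\ne0$, and take $f:=QG^*/\|QG^*\|$. Then $R_\e f=R_Nf=0$ and
\[
-\cD_\e f=PR_\b f=PRf+t_\b\|QG^*\|PG .
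\]
By \eqref{RN}, $\|PRf\|\lesssim\e$ and $\|PRf\|_{V_\e}\lesssim\e L$. On the other hand, $\|QG^*\|\asymp\e L$ and $\|G\|_{W_2^1(\Om_\e)}\asymp L^{1/2}$. Hence
\begin{equation}\label{hole}
\|PR_\b f\|\gtrsim\e L,\qquad\|\chi R_\b f\|\gtrsim\e L,\qquad\|R_\b f\|_{W_2^1(\Om_\e)}\gtrsim\e L^{\frac32}.
\end{equation}
So each of the three norms of $\cD_\e$ dominates the remainder in the corresponding decomposition above; for \eqref{cnv3} we use \eqref{lead} multiplied by $\chi$. By the triangle inequality it also dominates the rank-one term. This completes the proof of Theorem~\ref{th:main}.

To prove Corollary~\ref{cor}, put $I_j:=\int_{\p\om}\a_j\di s$ and $W:=\RE\,\cU\a_0$. The Neumann series gives $T_01=-\a_0L^{-1}+O(L^{-2})$ and
\[
\Gamma=-\frac{I_0}L+\frac1{L^2}\Big(I_1+\int_{\p\om}\a_0W\di s-\frac{\iu I_0^2}{2\pi}\Big)+O(L^{-3}).
\]
If $I_0=0$, then $|\b_\e|\gtrsim L^2$ by \eqref{betae}. Otherwise
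\[
\b_\e=\Big(1+\frac{2\pi}{I_0}\Big)L+\frac{2\pi}{I_0^2}\int_{\p\om}(\a_0W+\a_1)\di s+O(L^{-1}).
\]
For $I_0=-2\pi$ we also have $|p|\asymp1$ and $p^{-1}\p_\nu U=-2\pi\Gamma^{-1}T_01=\a_0+O(L^{-1})$. Thus $\d_\e=O(L^{-1})$ if $\a_0=\p_\nu\ln|\xi|$, and $\d_\e\asymp1$ otherwise. Part (i) now follows from Theorem~\ref{th:main}. For a small constant $\a>0$, the number $\b_\e=L-2\pi(|\p\om|\a)^{-1}+O(1)$ depends continuously on $\a$, which gives part (ii).

\subsection{Optimal rates}

Here we prove Theorem~\ref{th:opt}. For $|s-\b|\leqslant1$ the function $\a^{(s)}$ satisfies \eqref{size}, and $\ln|\e\xi|+s$ solves \eqref{ext}. Hence $\b_\e=s$ and $\d_\e=0$. If $s=\b+O(\e L)$, Theorem~\ref{th:main} gives the stated rates in \eqref{cnv1}--\eqref{cnv3}.

To choose $s_\e$, we take $\l=\iu$. By \eqref{T1}, $T_11=t_sg_0$. Consequently $\theta=t_s+O(\e L)$, and $y:=T1-\theta g_\e$ satisfies $\|y\|_{X'}\lesssim\e L$ and $|\la y,1\ra|\lesssim\e^2L$. By \eqref{K2},
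\begin{equation}\label{KT1}
\|KT1-\theta PG\|=\|Ky\|\lesssim\e^2L^2 .
\end{equation}
Since $T^\dagger=T^*$, we likewise have $T^\dagger1=\bar\theta g_\e^*+O(\e L)$. Then \eqref{hf} gives $|\la Th_f,1\ra|=|\la T^\dagger1,h_f\ra|\lesssim\e^2L^2\|f\|$, and \eqref{K2} gives $\|KTh_f\|\lesssim\e^2L^2\|f\|$. Together with \eqref{Re} and \eqref{RN}, this shows that
\begin{equation}\label{second}
\|R_\e f-PRf-\theta(f,G^*)PG\|\lesssim\e^2L^2\|f\|,\qquad f\in L_2(\Om_\e).
\end{equation}

It remains to arrange that $\theta=t_\b+O(\e^2L^2)$. The parameter $s$ takes care of the real part of $1/\theta$, and self-adjointness takes care of the imaginary part. Indeed, $g=T1$ satisfies $g=\a(1+Mg)$, so the number $\la g,1+Mg\ra=\theta+\af[Kg]$ is real. Thus
\begin{equation}\label{optical}
\IM\theta=\|KT1\|^2\IM\l .
\end{equation}
Since $|\theta|\asymp1$, it follows from \eqref{KT1}, \eqref{G1} and \eqref{G3} that
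\[
\IM\theta^{-1}=-\|G\|^2\IM\l+O(\e^2L^2)=\IM t_\b^{-1}+O(\e^2L^2).
\]
The function $\RE\theta^{-1}=\frac1{2\pi}(\RE a-s)+O(\e L)$ is continuous in $s$. So it equals $\RE t_\b^{-1}$ at some $s_\e=\b+O(\e L)$. For this value, \eqref{second} gives \eqref{opt} with $\l=\iu$.

For other nonreal $\l$ we use the following consequence of the resolvent identity:
\begin{equation}\label{transfer}
\cD_\e(\l)=\big(1+(\l-\iu)R_\e(\l)\big)\,\cD_\e(\iu)\,\big(1+(\l-\iu)R_\b(\l)\big).
\end{equation}
By Lemma~\ref{lm:reg}, \eqref{G1} and \eqref{Krein},
\begin{equation}\label{QR}
\|QR_\b\|+\|R_\b Q\|\lesssim\e L .
\end{equation}
Inserting $P+Q$ to the right of $\cD_\e(\iu)$ in \eqref{transfer}, we get
\[
\|\cD_\e(\l)P\|\lesssim\|\cD_\e(\iu)P\|+\|PR_\b(\iu)Q\|\,\|QR_\b(\l)P\|\lesssim\e^2L^2 .
\]
This proves \eqref{opt}.

The function $f$ in \eqref{hole} satisfies $Pf=0$, so \eqref{hole} proves \eqref{low1}. Applied with $\bar\l$, it also shows that $Z':=QR_\b P$ has norm $\|Z'\|\gtrsim\e L$. Let $Z:=PR_\b P$ and $Y:=(\mathcal S-\l)^{-1}$. As both $\Op_{0,\b}$ and $\mathcal S$ are self-adjoint,
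\[
Z-Z^\dagger=2\iu\IM\l\,(Z^\dagger Z+Z'^\dagger Z'),\qquad Y-Y^\dagger=2\iu\IM\l\;Y^\dagger Y .
\]
We subtract these identities and use $\|Y\|,\|Z\|\leqslant|\IM\l|^{-1}$. The result is $|\IM\l|\,\|Z'\|^2\leqslant3\|Y-Z\|$, which proves \eqref{low2}.

\subsection{Spectral convergence}

Let $\l=\iu$, and denote by $Y$ the resolvent of $\Op_\e$ in $L_2(\Om_\e)$. The operators $Y$ and $R_\b$ are normal. For $\varrho\in I$, the number $\zeta:=(\varrho-\iu)^{-1}$ is bounded away from zero. By \eqref{QR}, $QR_\b Q-\zeta$ has a uniformly bounded inverse in $L_2(\om_\e)$, and the Schur complement satisfies
\[
S(\zeta):=PR_\b P-\zeta-PR_\b Q\,(QR_\b Q-\zeta)^{-1}QR_\b P=Y-\zeta+O(\eta_\e).
\]
If $\dist(\zeta,\sigma(Y))>C\eta_\e$ with a large $C$, then $S(\zeta)$ is invertible, and hence $\zeta\notin\sigma(R_\b)$. If $\dist(\zeta,\sigma(R_\b))>C\eta_\e$, then $S(\zeta)^{-1}=P(R_\b-\zeta)^{-1}P$ has norm less than $(C\eta_\e)^{-1}$, and hence $\zeta\notin\sigma(Y)$. The spectral mapping theorem gives the two distance estimates in Theorem~\ref{th:spec}. Finally, $\|R_\e-R_\b\|\lesssim\eta_\e+\e L\to0$ in $L_2(\Om)$. So the Riesz projections around a nonzero isolated eigenvalue of $R_\b$ converge in norm, and the multiplicities agree.

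\subsection{Large Robin coefficients}

Estimate \eqref{gen} has been proved. It implies the criterion in Theorem~\ref{th:gen}, because $\|P(R_{\b_\e}-R_\b)\|\asymp d(\b_\e,\b)$.

Suppose that the functions $\a$ are uniformly bounded and $\Op_\e\geqslant-C$. Every sequence $\e\to0$ has a subsequence along which $\a\to\a_*$ weakly-$*$ in $L_\infty(\p\om)$. Since $X$ is compactly embedded in $L_2(\p\om)$, the convergence also holds in the norm of operators from $X$ to $X'$. It is therefore enough to show that $\a_*$ is nonresonant. Testing the inequality $\Op_\e\geqslant-C$ on $\vp(x/\e)$ and passing to the limit, we get
\[
\int_{\om^{\rm e}}|\nabla\vp|^2\di\xi-\int_{\p\om}\a_*|\vp|^2\di s\geqslant0
\]
for all $\vp\in W_2^1(\om^{\rm e})$ with bounded support. A cut-off extends this to functions with $\vp=O(|\xi|^{-1})$ and $\nabla\vp=O(|\xi|^{-2})$. If $U$ is a real decaying solution of \eqref{ext} for $\a_*$, this nonnegative form vanishes on $U$, and hence on $|U|$. So $|U|$ is harmonic. A harmonic function decaying at infinity has zero means over large circles, and thus $U=0$.

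To see that the criterion can fail, take $\Om=B_2$ with the Dirichlet condition, $\om=B_1$, $\vec A=0$, $A_0=0$ and, in polar coordinates $(r,\phi)$,
\[
\rA=(1+r)\,e_r\otimes e_r+(1+\tfrac r2)\,e_\phi\otimes e_\phi,\qquad\a=2(1+\e).
\]
Separation of variables shows that $\a$ is nonresonant, $\tau\asymp\e^{-1}$, and $\b_\e=L-1/\a\to\infty$. The function $\psi=r^{-2}\cos2\phi$ solves $\Div\rA\nabla\psi=0$ and satisfies the Robin condition on $\p\om_\e$. The functions $u_\e:=P\chi_0\psi/\|P\chi_0\psi\|$ satisfy $\|\Op_\e u_\e\|\lesssim\e$, so $(R_\e u_\e,u_\e)\to-\l^{-1}$. Their mass concentrates at the origin, while $\|R_\b f\|_{L_2(B_r)}\lesssim r|\ln r|\,\|f\|$. Hence $(R_\b u_\e,u_\e)\to0$, and $\Op_\e$ converges in the norm resolvent sense to none of the operators $\Op_{0,\b}$, including $\Op_{0,\infty}$. Theorem~\ref{th:gen} is proved.

\subsection{Measurable coefficients}

We replace Lemma~\ref{lm:reg} by the theorem of Meyers \cite{Me}. It states that, for some $p_0>2$ depending on the ellipticity bounds, a weak solution of $-\Div\rA\nabla v=f-\Div F$ in $B$ satisfies
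\[
\|\nabla v\|_{L_{p_0}(B')}\lesssim\|v\|_{W_2^1(B)}+\|F\|_{L_{p_0}(B)}+\|f\|_{L_2(B)}
\]
in a smaller concentric disc $B'$. The lower-order terms of $\hat\Op$ can be included in $F$ and $f$, since $W_2^1(B)\subset L_{p_0}(B)$. Thus $v=Rf$ is H\"older continuous near the origin, and $\|\nabla v\|_{L_2(B_r)}\lesssim r^{1-2/p_0}\|f\|$. We now define $G^*$ by $(Rf)(0)=(f,G^*)$, and $G$ in the same way with $\bar\l$.

For $\vp\in C_0^\infty(B)$ we have $(\hat\Op-\l)\vp=f-\Div F$ with bounded $f$ and $F$. Approximating $F$ in $L_{p_0}$ by fields from $C_0^\infty(B)$, we obtain $v_n\in\Dom(\Op_\Om)$ with $v_n\to\vp$ in $L_2(\Om)$ and $v_n(0)\to\vp(0)$. So the functional $v\mapsto v(0)$ on $\Dom(\Op_\Om)$ is continuous in the graph norm but not in $L_2(\Om)$. The restriction in Theorem~\ref{th:meas} is therefore densely defined and has deficiency indices $(1,1)$, and $G\ne0$. By Krein's formula \cite[Appendix~A]{AGHH},
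\[
(\Op-\l)^{-1}=R+t(\,\cdot\,,G^*)G,\qquad\IM t^{-1}=-\|G\|^2\IM\l .
\]
In view of \eqref{transfer}, it is enough to consider $\l=\iu$.

Relations \eqref{trace}, \eqref{gf}, \eqref{K1}, \eqref{optical} and the last three identities in \eqref{ids} do not use \eqref{lip}. Fix a positive $\mu<1-2/p_0$. From \eqref{gf} we get $\|g_f\|_{X'}\lesssim\e^{1-2/p_0}\|f\|$. Then \eqref{K1}, \eqref{trace} and duality give
\begin{equation}\label{rough}
\|R_Nf-PRf\|+\|R_Nf-(f,G^*)\|_X\lesssim\e^\mu\|f\|,\qquad\|Kg-\la g,1\ra G\|\lesssim\e^\mu\|g\|_{X'} .
\end{equation}
Let $e:=|\p\om|^{-1}\in X'$, and let $m$ be the mean value of $Me$ over $\p\om$. Then $\bar m=\af[Ke]$ and $\|Ke\|\lesssim1$, so $\RE m\asymp L$ and $|m|\asymp L$ by \eqref{K1}. Applying \eqref{trace} and \eqref{K1} to $e$ and to functionals annihilating constants, we see that $M=mJ+M'$ with $\|M'\|\lesssim L^{1/2}$.

Take the constant $\a$ defined by $(|\p\om|\a)^{-1}=\RE m+s$, where $|s|\leqslant L^{3/4}$. Then $T':=(1-\a M')^{-1}\a$ exists and $\|T'\|\lesssim L^{-1}$. The number $\Gamma':=\la T'1,1\ra$ satisfies $1/\Gamma'=\RE m+s+O(L^{1/2})$. Since $1-\a M$ is invertible, $m\Gamma'\ne1$, and as in \eqref{SM},
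\[
\theta^{-1}=\frac1{\Gamma'}-m,\qquad T=T'+\frac{m\theta}{\Gamma'}\,T'JT',\qquad T1=\frac\theta{\Gamma'}\,T'1 .
\]
Thus $\RE\theta^{-1}=s+O(L^{1/2})$, and by continuity we can choose $s$ so that $\RE\theta^{-1}=\RE t^{-1}$. By \eqref{rough}, $KT1=\theta(G+O(\e^\mu))$, and \eqref{optical} gives $\IM\theta^{-1}=\IM t^{-1}+O(\e^\mu)$. Hence $\theta=t+O(\e^\mu)$ and $\|T\|\lesssim1$. Substituting \eqref{rough} into $R_\e f=R_Nf+KT(R_Nf|_{\p\om_\e})$, we obtain Theorem~\ref{th:meas}.

\subsection{Non-self-adjoint operators}

To prove Theorem~\ref{th:nsa}, we go through the places where symmetry was used. The starred objects now refer to $\bar\l$ and to the adjoint form, which is of the same type with conjugate coefficients. The function $\Phi$ is complex, and we pass to the form $\hf_\Om(e^{\iu\Phi}u,e^{\iu\bar\Phi}v)$. This is a bounded similarity commuting with $P$, and it again yields \eqref{gauge}. The norm of $V_\e$ is defined by the real part of the form, and \eqref{LM} holds because $\RE\l$ is sufficiently negative. The proofs of Lemmas~\ref{lm:reg}--\ref{lm:M} then apply as written, with the exception of the formula for $\IM a$, which is no longer needed. The first identity in \eqref{Krein} holds since $a\neq\b$.

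In Lemma~\ref{lm:model}, the invertibility of $1-\a M_0$ and the bound $\|T_01\|_{X'}\lesssim\tau\lesssim L^{-1}$ follow from \eqref{size}. The number $\b_\e$ in \eqref{betae} is now complex. The assumption on $|\b_\e-\b|$ gives
\[
|t_{\b_\e}|\lesssim1,\qquad|q-pa|\asymp1,\qquad|t_{\b_\e}-t_\b|\asymp|\b_\e-\b|.
\]
Hence \eqref{SM} and \eqref{T1} hold with $N\lesssim1$. By Lemma~\ref{lm:M}, the operator $1-\a M=(1-\a M_1)(1-T_1(M-M_1))$ is invertible for small $\e$. Therefore $\Op_\e-\l$ is injective, and \eqref{Re} gives its inverse. The rest of the proof of Theorem~\ref{th:main} in Subsection~\ref{ss:res} uses only these facts. This proves Theorem~\ref{th:nsa}.

\end{document}
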